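\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\lcr}{\lambda_{\mathrm{cr}}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence of non-flat profiles for a Bernoulli free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Gravina and Leoni on non-flat minimizers of the Alt--Caffarelli functional with mixed periodic-Dirichlet boundary conditions. It uses only the Cauchy--Schwarz inequality and one first variation. As a separate complement, we show that in the range of parameters left open by their theorem flatness is decided by a critical period.
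\end{abstract}

\section{Introduction}

Since the work of Alt and Caffarelli \cite{AC}, a standard way to solve the one-phase Bernoulli problem
\begin{equation}
\label{fbp}
\Delta u = 0 \ \text{ in } \Omega \cap \{u > 0\}, \qquad |\nabla u| = Q \ \text{ on } \Omega \cap \partial\{u > 0\},
\end{equation}
has been to minimize the integral of $|\nabla u|^2 + \chi_{\{u > 0\}}Q^2$ (see \cite{FR} for a recent survey). In the plane, with $Q = \sqrt{(h - y)_+}$ and $u$ constant on a horizontal bed, (\ref{fbp}) is the problem of steady gravity water waves. Arama and Leoni \cite{AL} showed that in this case global minimization produces only flat flows. Gravina and Leoni \cite{GL} obtained non-flat minimizers by requiring $u$ to vanish on the lateral boundary above a height $\ga$, and in \cite{GL2} they studied the free boundary near the edge of this constraint. A different approach, by a mountain pass argument without the constraint, is due to Kriventsov and Weiss \cite{KW}.

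The aim of this paper is to simplify the proof of the main theorem of \cite{GL}. Let $N \ge 2$ and $b, m, h, \la, \ga > 0$. We write $\bm{x} = (\bm{x}', y) \in \RR^{N - 1} \times \RR$ and set
\[
\R \coloneqq (-\la/2, \la/2)^{N - 1}, \qquad \Omega \coloneqq \R \times (0,\infty), \qquad Q(y) \coloneqq (h - y)_+^b.
\]
We minimize
\begin{equation}
\label{J}
\J_h(u) \coloneqq \int_{\Omega}\big(|\nabla u|^2 + \chi_{\{u > 0\}}Q(y)^2\big)\,d\bm{x}
\end{equation}
in the class $\K_\ga$ of all $u \in H^1_{\mathrm{loc}}(\RR^N_+)$ which are $\la$-periodic in $x_1, \dots, x_{N - 1}$ and have traces
\begin{equation}
\label{bc}
u = m \ \text{ on } \R \times \{0\}, \qquad u = 0 \ \text{ on } \partial\R \times (\ga,\infty).
\end{equation}
A function is called \emph{flat} if it depends only on $y$. The flat function $m(1 - y/t)_+$ has energy $\la^{N - 1}g(t)$, where
\begin{equation}
\label{g}
g(t) \coloneqq \frac{m^2}{t} + \int_0^t Q^2\,dy = \frac{m^2}{t} + \frac{h^{2b + 1} - (h - t)_+^{2b + 1}}{2b + 1}, \qquad t > 0.
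\end{equation}
It belongs to $\K_\ga$ when $t \le \ga$, so global minimizers have finite energy.

\begin{thm}[Existence of non-flat minimizers; Theorem 1.1 in \cite{GL}]
\label{main}
Given $b, m, h, \la > 0$, define
\[
h^\# \coloneqq \frac{b + 1}{b^{b/(b + 1)}}\,m^{1/(b + 1)}, \qquad h^* \coloneqq \frac{2b + 2}{(2b + 1)^{b/(b + 1)}}\,m^{1/(b + 1)}.
\]
For $h \ge h^\#$ let $t_h$ be the smallest positive solution of $t^2(h - t)^{2b} = m^2$. For $h^\# < h < h^*$ let $\tau_h$ be the unique number larger than $t_h$ with $g(\tau_h) = g(t_h)$, and for $h = h^\#$ let $\tau_h \coloneqq t_h = h/(b + 1)$. If
\begin{equation}
\label{range}
\ga \in
\begin{cases}
(0,\infty) & \text{when } h < h^\#, \\
(0,t_h) \cup (\tau_h,\infty) & \text{when } h^\# \le h < h^*, \\
(0,t_h) & \text{when } h \ge h^*,
\end{cases}
\end{equation}
then no global minimizer of $\J_h$ in $\K_\ga$ is flat.
\end{thm}

The only earlier proof known to us is that of Sections 3 and 4 in \cite{GL}. It first classifies the minimizers of a one-dimensional problem in every regime of $(h,\ga)$, using their existence and their harmonicity where positive. It then places a small pyramid on the flat profile and expands the bulk and volume terms of the energy over each face, separately for $\ga < h$ and $\ga \ge h$.

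We need neither the classification nor the pyramid. We show that if a flat minimizer exists, then \emph{every} minimum point of $g$ in $(0,\ga]$ is a critical point, even if it is the endpoint $\ga$. This forces $t_h$ to be the \emph{only} minimum point, and the whole of (\ref{range}) can be read off from this uniqueness.

Several ingredients are not new. The function $g$, the use of competitors that are linear on vertical segments, and the role of the sign of $g'(\ga)$ come from \cite{GL}. Such competitors are also the classical ansatz of long-wave theory, where energies like (\ref{identity}) below are familiar (see, e.g., \cite{MS}). The comparison with a linear function at the first zero is standard (see Section 3 in \cite{KW}, which follows \cite{AL}). As noted there, the equation $g'(t) = 0$ is the free boundary condition in (\ref{fbp}) for a flat profile.

Remark 4.1 in \cite{GL} leaves open whether (\ref{range}) can be enlarged when $h^\# \le h < h^*$. The next result answers this question. It plays no role in the proof of Theorem \ref{main}.

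\begin{thm}[Existence of a critical period]
\label{period}
Let $h^\# \le h < h^*$ and $t_h \le \ga \le \tau_h$.
\begin{itemize}
\item[$(i)$] If $\ga = \tau_h > t_h$, then for every $\la > 0$ no global minimizer of $\J_h$ in $\K_\ga$ is flat.
\item[$(ii)$] In all other cases there is $\lcr \in (0,\infty)$ such that every global minimizer is flat if $\la < \lcr$, and none is flat if $\la > \lcr$.
\end{itemize}
\end{thm}

The plan of the paper is the following. Section \ref{background} records two elementary facts, from which we deduce Theorem \ref{main} in Section \ref{nontrivial}. Theorem \ref{period} is proved in Section \ref{critical}.

\section{Background results}
\label{background}

For a locally absolutely continuous function $v \colon [0,\infty) \to \RR$ with $v(0) = m$, put
\[
\I_h(v) \coloneqq \int_0^\infty\big(|v'|^2 + \chi_{\{v > 0\}}Q^2\big)\,dy.
\]
If $v$ has a first zero $s$, then $v > 0$ in $(0,s)$, and $\int_0^s|v'|^2\,dy \ge m^2/s$ by the Cauchy--Schwarz inequality. Thus $\I_h(v) \ge g(s)$, and in particular
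\begin{equation}
\label{cs}
\I_h(v) \ge \min_{(0,\ga]}g \quad \text{ whenever $v$ has a zero in } (0,\ga].
\end{equation}
The minimum is attained because $g$ is continuous and $g(t) \to \infty$ as $t \to 0^+$.

Next, $g$ is of class $C^1$ in $(0,\infty)$, with
\begin{equation}
\label{gprime}
g'(t) = \frac{q(t)^2 - m^2}{t^2}, \qquad q(t) \coloneqq t(h - t)_+^b.
\end{equation}
Since $q'(t) = (h - t)^{b - 1}(h - (b + 1)t)$ in $(0,h)$, the function $q$ increases strictly up to $h/(b + 1)$, decreases strictly from there to $h$, and vanishes afterwards. Hence
\begin{equation}
\label{maxq}
\max q = q\big(h/(b + 1)\big) = m\,(h/h^\#)^{b + 1}.
\end{equation}

\section{Existence of nontrivial minimizers}
\label{nontrivial}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ga > 0$ be arbitrary and suppose that $u \in \K_\ga$ is a flat global minimizer. We show that (\ref{range}) fails. Let $t$ be any minimum point of $g$ in $(0,\ga]$. By (\ref{bc}) we have $u(0) = m$ and $u(\ga) = 0$, so (\ref{cs}) gives
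\begin{equation}
\label{lower}
\J_h(w) \ge \J_h(u) = \la^{N - 1}\I_h(u) \ge \la^{N - 1}g(t) \quad \text{ for every } w \in \K_\ga.
\end{equation}
\textbf{Step 1:} We claim that $g'(t) = 0$. For a positive function $f$ on $\R$ with $f - t \in C_c^\infty(\R)$, set
\[
w_f(\bm{x}',y) \coloneqq m\left(1 - \frac{y}{f(\bm{x}')}\right)_+
\]
and extend it periodically. Since $f = t \le \ga$ near $\partial\R$, we have $w_f \in \K_\ga$, even if $f$ exceeds $\ga$ elsewhere. In $\{w_f > 0\} = \{y < f\}$ we have $|\nabla w_f|^2 = m^2/f^2 + m^2y^2|\nabla f|^2/f^4$, and integration in $y$ yields
\begin{equation}
\label{identity}
\J_h(w_f) = \int_{\R}\left(g(f) + \frac{m^2|\nabla f|^2}{3f}\right)d\bm{x}'.
\end{equation}
Take $f = t + \e\varphi$, where $\varphi \in C_c^\infty(\R)$ has integral one. The gradient term is $\mathcal{O}(\e^2)$, so by (\ref{lower})
\[
0 \le \J_h(w_f) - \la^{N - 1}g(t) = \e g'(t) + o(\e) \quad \text{ as } \e \to 0.
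\]
Since $\e$ may have either sign, the claim follows.

\medskip\noindent
\textbf{Step 2:} By Step 1 and (\ref{gprime}) we have $q(t) = m$. Hence $h \ge h^\#$ by (\ref{maxq}), and $t_h \le t \le \ga$. If $t_h < t$, then $q > m$ between these two solutions of $q = m$, and so $g(t_h) < g(t)$, contrary to the choice of $t$. As $t$ was an arbitrary minimum point, we conclude that
\[
h \ge h^\#, \qquad \ga \ge t_h, \qquad \text{and $t_h$ is the only minimum point of $g$ in $(0,\ga]$.}
\]
If $h^\# < h < h^*$, then $\ga < \tau_h$, since otherwise $\tau_h$ would be a second minimum point. If $h = h^\#$, then $g' \le 0$ by (\ref{gprime}) and (\ref{maxq}), so $\ga$ is a minimum point and $\ga = t_h = \tau_h$. Thus (\ref{range}) fails in every case.
\end{proof}

\begin{rmk}
The numbers $t_h$ and $\tau_h$ in the statement are well defined. For $t_h$ this follows from $(\ref{maxq})$. If $h > h^\#$, then by $(\ref{gprime})$ the function $g$ decreases strictly up to $t_h$, increases strictly up to the second solution of $q = m$, and then decreases strictly to its limit $g(\infty)$. Moreover, $s(h - s)_+^{2b + 1}$ is largest at $s = h/(2b + 2)$, so for $h < h^*$ and $s > 0$
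\begin{equation}
\label{ginfty}
g(s) - g(\infty) = \frac{m^2}{s} - \frac{(h - s)_+^{2b + 1}}{2b + 1} \ge \frac{m^2}{s}\left(1 - (h/h^*)^{2b + 2}\right) > 0.
\end{equation}
Therefore, when $h^\# < h < h^*$, the function $g$ returns to the level $g(t_h)$ exactly once, and
\begin{equation}
\label{strict}
g(s) > g(t_h) \quad \text{ for } s \in (0,\tau_h) \setminus \{t_h\}.
\end{equation}
By $(\ref{gprime})$, inequality $(\ref{strict})$ also holds when $h = h^\#$.
\end{rmk}

\begin{rmk}
Global minimizers exist by the direct method, as in \cite{AC}. By Poincar\'e's inequality a minimizing sequence $\{u_n\}_n$ is bounded in $H^1(\R \times (0,r))$ for every $r > 0$. A subsequence converges weakly in these spaces, and almost everywhere, to some $u \in \K_\ga$. Since $\chi_{\{u > 0\}} \le \liminf_n\chi_{\{u_n > 0\}}$ almost everywhere, Fatou's lemma and the weak lower semicontinuity of the Dirichlet integral show that $u$ is a minimizer.
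\end{rmk}

\section{Existence of a critical period}
\label{critical}

\begin{proof}[Proof of Theorem \ref{period}]
Statement $(i)$ was obtained in Step 2 above, where we found the strict inequality $\ga < \tau_h$. To prove $(ii)$, write $t \coloneqq t_h$, so that either $\ga = t$ or $t < \ga < \tau_h$. By (\ref{cs}) and (\ref{strict}), the least energy of a flat element of $\K_\ga$ is $\la^{N - 1}g(t)$, and it is attained. Let $\Lambda$ be the set of periods for which a flat global minimizer exists. Then $\la \in \Lambda$ if and only if $\J_h \ge \la^{N - 1}g(t)$ on $\K_\ga$.

\medskip\noindent
\textbf{Step 1:} Set $W(\bm{z},y) \coloneqq w(\la\bm{z},y)$ and $\R_1 \coloneqq (-1/2,1/2)^{N - 1}$. As $w$ ranges over $\K_\ga$, the function $W$ ranges over a class independent of $\la$, and
\begin{equation}
\label{scaled}
\la^{1 - N}\J_h(w) = \int_{\R_1}\left(\I_h(W(\bm{z},\cdot)) + \frac{1}{\la^2}\int_0^\infty|\nabla_{\bm{z}}W|^2\,dy\right)d\bm{z}.
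\end{equation}
For a non-flat $W$ of finite energy, the right-hand side is strictly decreasing in $\la$. Hence, if $\la_0 \in \Lambda$ and $\la < \la_0$, it is strictly larger than $g(t)$, and every global minimizer of period $\la$ is flat. We can therefore take $\lcr \coloneqq \sup\Lambda$, once we know that $\Lambda$ is bounded and nonempty.

\medskip\noindent
\textbf{Step 2:} We show that $\Lambda$ is bounded. By (\ref{ginfty}) there is $L > t$ with $g(L) < g(t)$. Choose $F \colon \R_1 \to [t,L]$ with $F - t \in C_c^\infty(\R_1)$, equal to $L$ on so large a set that $\int_{\R_1}g(F)\,d\bm{z} < g(t)$. For $f(\bm{x}') \coloneqq F(\bm{x}'/\la)$ and all large $\la$, identity (\ref{identity}) gives
\[
\la^{1 - N}\J_h(w_f) = \int_{\R_1}g(F)\,d\bm{z} + \mathcal{O}(\la^{-2}) < g(t).
\]
\textbf{Step 3:} It remains to show that all small $\la$ belong to $\Lambda$. If $W$ has finite energy, then $W(\cdot,y) \in H^1_0(\R_1)$ for almost every $y > \ga$, and so $\int_{\R_1}|\nabla_{\bm{z}}W|^2\,d\bm{z} \ge \pi^2\int_{\R_1}W^2\,d\bm{z}$. By (\ref{scaled}), it suffices to prove that, when $k \coloneqq \pi/\la$ is large,
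\begin{equation}
\label{goal}
E(v) \coloneqq \I_h(v) + k^2\int_\ga^\infty v^2\,dy \ge g(t)
\end{equation}
for every locally absolutely continuous $v$ with $v(0) = m$. We may assume that $E(v) < \infty$, so that $v(y) \to 0$ as $y \to \infty$. Replacing $v$ with $v_+$ and using (\ref{cs}), we may also assume that $v \ge 0$ and that $v > 0$ in $[0,\ga]$. Put $\sigma \coloneqq v(\ga)$. The Cauchy--Schwarz inequality in $(0,\ga)$ gives
\begin{equation}
\label{split}
E(v) \ge g(\ga) - \frac{2m\sigma - \sigma^2}{\ga} + \int_\ga^\infty e\,dy, \qquad e \coloneqq |v'|^2 + \chi_{\{v > 0\}}Q^2 + k^2v^2.
\end{equation}
Since $e \ge -k(v^2)'$, the last integral is at least $k\sigma^2$, and so $E(v) \ge g(\ga) - m^2/(k\ga^2)$. If $t < \ga < \tau_h$, then $g(\ga) > g(t)$ by (\ref{strict}), and (\ref{goal}) holds for large $k$.

\medskip\noindent
\textbf{Step 4:} For $\ga = t$ we use a calibration. Let $a \coloneqq Q(t) = m/t$ and $r \coloneqq y - t \ge 0$. Since $t \le h/(b + 1)$, we have $Q'(t) = -ab/(h - t) \ge -a/t$. Thus there are $\delta, C > 0$ such that $Q \ge a/2$ and $Q \ge a - ar/t - Cr^2$ for $0 \le r \le \delta$. Define
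\[
P(y) \coloneqq \left(a - \frac{ar}{t} - Mr^2\right)_+, \qquad M \coloneqq \max\left\{\frac{a}{\delta^2},\, C + \frac{2}{a}\right\}.
\]
Where $P > 0$ we have $r < \delta$, and hence
\[
Q^2 - P^2 \ge \frac{a}{2}(M - C)r^2 \ge r^2, \qquad \left|P' + \frac{P}{t}\right| = r\left(2M + \frac{a}{t^2} + \frac{Mr}{t}\right) \le Kr,
\]
with $K \coloneqq 2M + a/t^2 + M\delta/t$. It follows that $(P' + P/t)^2 \le K^2(Q^2 - P^2)$ almost everywhere in $(t,\infty)$. Let $S \coloneqq 2Pv - v^2/t$. If $k^2 \ge K^2 + t^{-2}$, then almost everywhere in $\{v > 0\}$
\[
e + S' = \left(v' + P - \frac{v}{t}\right)^2 + (Q^2 - P^2) + 2\left(P' + \frac{P}{t}\right)v + \left(k^2 - \frac{1}{t^2}\right)v^2 \ge 0,
\]
while $e = S' = 0$ almost everywhere in $\{v = 0\}$. Therefore $\int_t^\infty e\,dy \ge S(t) = (2m\sigma - \sigma^2)/t$. Together with (\ref{split}), this proves (\ref{goal}).
\end{proof}

\section{Comments}

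Step 1 in the proof of Theorem \ref{main} uses nothing about the weight except that it is a continuous function of $y \in [0,\infty)$. For any such $Q \ge 0$, a flat global minimizer can exist only if every minimum point $t \in (0,\ga]$ of $m^2/t + \int_0^tQ^2\,dy$ satisfies $tQ(t) = m$. The choice $Q = (h - y)_+^b$ serves only to turn this criterion into the explicit range (\ref{range}).

As in \cite{GL}, the non-flat minimizers are subject to the lateral constraint in (\ref{bc}). We make no claim that they solve (\ref{fbp}) across $\partial\R \times [\ga,\infty)$, which would be needed to obtain water waves in the whole half-plane.

\end{document}
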